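\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\ii{\mathsf{i}}
\def\cA{\mathcal{A}}\def\cG{\mathcal{G}}\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}\def\cX{\mathcal{X}}
\def\Pf{P_{\mathrm{fully}}}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\re}{Re}

\title{Beyond-Diagonal RIS in Multiuser MIMO:\\ The Optimal Architectures Are the Rigid Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wu and Clerckx showed that certain beyond-diagonal reconfigurable intelligent surfaces (BD-RISs) with $C^\star=L(2N-2L+1)$ tunable admittances match fully-connected RIS in multiuser multi-input multi-output (MIMO) systems. Here $N$ is the number of elements, $L=\min\{D,N/2\}$, and $D$ is the smaller of the total numbers of transmit and receive antennas. They left the least possible complexity open. We determine it, together with all optimal architectures: a circuit is optimal if and only if its graph, with the ground as a vertex, is generically rigid in $\R^{2L}$. Necessity holds separately for the sum channel gain, sum-rate, sum capacity, and energy efficiency. The minimum is exactly $C^\star$, even if internal nodes, fixed components, and switches are allowed. With a blocked direct link, the minimum over such networks is exactly $C^\star-1$ for the first three metrics. We also identify the sum-rate-optimal graphs for almost every individual channel. Finally, under Rayleigh fading, a circuit with at most $(2D-\delta)N$ admittances suffers a loss that does not vanish as $N$ grows.
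\end{abstract}

\begin{IEEEkeywords}
Beyond-diagonal reconfigurable intelligent surface, circuit complexity, graph rigidity, multiuser MIMO.
\end{IEEEkeywords}

\section{Introduction}

A reconfigurable intelligent surface (RIS) shapes a wireless channel through tunable loads attached to its elements. In a beyond-diagonal RIS (BD-RIS), tunable admittances also join the elements to one another \cite{shen}. Joining every pair gives the best performance, but takes $N(N+1)/2$ admittances for $N$ elements. It is therefore important to know which of them can be removed at no cost.

For a single-antenna user, Nerini \emph{et al.} proved that the interconnection graph is optimal exactly when it is connected \cite{tree}. For several users, Zhou \emph{et al.} proposed the stem-connected RIS and observed its good performance numerically \cite{qstem}. Wu and Clerckx then proved a sufficient condition for multiuser MIMO \cite[Theorem 1]{wu}: the elements can be ordered so that the $n$-th is joined to $\min\{2L-1,N-n\}$ later ones. The optimality of band-connected RIS, a member of this class, was later extended to physics-consistent channel models \cite{physics}. The class was also shown to contain three families of planar circuits when $D=2$ \cite{planar}.

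These multi-stream results are all sufficient conditions, and finding the least complex optimal architecture is posed as an open problem in \cite[Section VI]{wu}. We are not aware of an earlier converse for $D\ge2$. Our contributions are as follows.

First, we prove that a circuit is optimal if and only if its graph is generically rigid in $\R^{2L}$ (Theorem \ref{thm:main}). This enlarges the class in \cite{wu} and shows that its complexity is minimal. For example, every maximal planar interconnection is optimal when $D=2$.

Second, we give the corresponding statement for individual channels (Theorem \ref{thm:single}). For the sum-rate, the relevant dimension is twice the number of streams that the optimal precoder sends through the surface.

Third, we show that the converse persists for general hardware (Theorem \ref{thm:network}) and, to first order in $N$, for approximate optimality (Theorem \ref{thm:large}).

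Several ingredients have earlier sources. The reduction to a real linear system in the susceptances is from \cite{tree,wu}, and its compatibility condition appears in \cite{wu}. Rin \emph{et al.} used rigidity matrices for Kirchhoff's equations in power grid identification \cite{rin}, and Singer and Cucuringu used their analogues in matrix completion \cite{singer}. Takagi's factorization was applied to BD-RIS in \cite{takagi}. A dimension-counting bound for analog combiners, not claimed to be tight, is given in \cite{milac}.

\emph{Organization}: Section \ref{sec:model} sets up the problem. Section \ref{sec:main} states the results, Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:end} concludes. The other proofs are in the appendices.

\emph{Notations}: $A^*$, $A^T$, $A^H$, and $\col A$ denote the conjugate, transpose, conjugate transpose, and column space of $A$. Its singular values are $\tau_1(A)\ge\tau_2(A)\ge\cdots$, and $A$ is a contraction if $\tau_1(A)\le1$. The matrix $\langle A\rangle$ is $A$ padded with zero rows and columns to the required size. Closure is written $\cl$, dimensions of sets are real dimensions, and gradients refer to the inner product $\re\tr(A^HB)$. We use standard facts on semialgebraic sets \cite{bcr}: closure preserves dimension, images do not increase it, and the dimensions of base and fibers add.

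\section{System Model and Problem Formulation}\label{sec:model}

\subsection{BD-RIS Modeling}
A \emph{circuit graph} $\cG$ has vertices $0,1,\dots,N$, where $0$ is the ground and the others are the ports. Each edge $\{m,n\}$ carries a tunable susceptance $b_{mn}\in\R$, normalized by the reference impedance. With the standard basis vectors $e_n$ and $e_0=0$, the susceptance and scattering matrices are
\[
B(b)=\sum_{\{m,n\}\in\cG}b_{mn}(e_m-e_n)(e_m-e_n)^T,\qquad
\Theta(B)=(I+\ii B)^{-1}(I-\ii B).
\]
The circuit complexity is the number of edges. We call $\cG$ \emph{grounded} if it contains all edges $\{0,n\}$, as is assumed in \cite{tree,wu,planar}. Its \emph{port graph} is obtained by deleting vertex $0$.

Let $\cS_\cG$ be the set of all $\Theta(B(b))$. It lies in the set $\cS$ of symmetric unitary matrices, a compact connected manifold of dimension $N(N+1)/2$. For the complete graph, which is the fully-connected RIS, $\cS_\cG$ is dense in $\cS$.

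We also consider general lossless reciprocal \emph{networks}, which may contain internal nodes, fixed components, and finitely many switches. In each switch state, $\Theta$ is a rational function of the tunable susceptances. We therefore model a network with $C$ tunable components by a nonempty semialgebraic set $\cA\subseteq\cS$ with $\dim\cA\le C$.

\subsection{System Model}
A transmitter with $N_T$ antennas serves $K$ users with $N_1,\dots,N_K$ antennas, and $N_R=\sum_kN_k$. A channel realization is a triple $\xi=(H_d,H_r,G)\in\C^{N_R\times N_T}\times\C^{N_R\times N}\times\C^{N\times N_T}$, and the effective channel is
\[
H(\xi,\Theta)=H_d+H_r\Theta G .
\]
Let $H_k$ be the rows of $H$ that belong to user $k$. With the precoder $W=[W_1,\dots,W_K]$, where $W_k\in\C^{N_T\times N_k}$, this user has rate
\[
R_k=\log\frac{\det\big(\sigma^2I+\sum_{j}H_kW_jW_j^HH_k^H\big)}{\det\big(\sigma^2I+\sum_{j\ne k}H_kW_jW_j^HH_k^H\big)} .
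\]
Write $R(HW)=\sum_kR_k$. Throughout the paper,
\[
D=\min\{N_T,N_R\},\quad s=\min\{D,N\},\quad r=2L=\min\{2D,N\},
\]
\[
c(\rho)=\rho N-\rho(\rho-1)/2,\qquad C^\star=c(r)=L(2N-2L+1).
\]

\subsection{Problem Formulation}
A \emph{utility} is a continuous real function $f(H)$, in which the precoder has already been optimized. We single out five metrics:
\begin{itemize}
\item[(a)] the sum channel gain $\|H\|_F^2$;
\item[(b)] the sum-rate $\max R(HW)$ over $\|W\|_F^2\le P_T$;
\item[(c)] the sum capacity of the broadcast channel with power $P_T$;
\item[(d)] the energy efficiency $\max R(HW)/(\zeta\|W\|_F^2+P_c)$ over $\|W\|_F^2\le P_T$;
\item[(e)] for $N_R\le N_T$, the reciprocal of the least power that gives $R_k\ge\gamma_k$ for all $k$, taken to be $0$ if this is infeasible.
\end{itemize}
The constants $\sigma^2,P_T,\zeta,P_c,\gamma_k$ are arbitrary positive numbers. Define
\[
P_\cA(\xi)=\sup_{\Theta\in\cA}f(H(\xi,\Theta)),\qquad P_\cG=P_{\cS_\cG},\qquad \Pf=P_\cS .
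\]
Each is a maximum over the compact set $\cl\cA$, and is thus continuous in $\xi$. We ask when $P_\cG=\Pf$. ``Almost every'' channel refers to Lebesgue measure, which has the same null sets as Rayleigh or Rician fading.

\section{Main Result: All Optimal Architectures}\label{sec:main}

\subsection{Main Results}
For $1\le\rho\le N$, place vertex $n$ at $p_n\in\R^\rho$, with $p_0=0$, and let $M\in\R^{N\times\rho}$ have rows $p_1^T,\dots,p_N^T$. Row $n$ of $B(b)M$ is $\sum_mb_{mn}(p_n-p_m)^T$. This is the net force at joint $n$ of a bar framework with stress coefficients $b_{mn}$. Thus $b\mapsto B(b)M$ is the transposed rigidity matrix of the framework, with the redundant equations at vertex $0$ removed.

\begin{definition}[Rigidity]
$\cG$ is \emph{$\rho$-rigid} if the map $b\mapsto B(b)M$ has rank $c(\rho)$ for some $M\in\R^{N\times\rho}$. Every graph is $0$-rigid by convention.
\end{definition}

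Since $c(\rho)=\rho(N+1)-\binom{\rho+1}{2}$, this is the usual generic rigidity in $\R^\rho$ \cite{asimow}. One rank computation at a Gaussian random $M$ decides it with probability one.

\begin{theorem}\label{thm:main}
For all $N,N_T,N_R$ and every circuit graph $\cG$, the following are equivalent.
\begin{itemize}
\item[(i)] $\cG$ is $r$-rigid.
\item[(ii)] For every $\xi$, the set $H(\xi,\cS_\cG)$ is dense in $H(\xi,\cS)$. In particular, $P_\cG=\Pf$ for every channel and every utility.
\item[(iii)] For every utility and almost every $\xi$, some $\Theta\in\cS_\cG$ attains $\Pf$.
\item[(iv)] For at least one of the metrics (a)--(e), $P_\cG=\Pf$ for almost every $\xi$.
\end{itemize}
The least number of edges of such a graph is $C^\star$, and it is reached exactly by the minimally $r$-rigid graphs.
\end{theorem}
\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

\begin{remark}[Connection with \cite{wu}]
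With the ground added, the graphs of \cite[Theorem 1]{wu} arise from the complete graph on $r+1$ vertices by repeatedly adding a vertex of degree $r$. Each step raises the generic rank by $r$, so these graphs are minimally $r$-rigid. Statement (ii) removes the exceptional channels from that theorem. Statement (iii) requires an optimizer to avoid a lower-dimensional set. This is inferred in \cite{wu} from the randomness of the channel, and we prove it below by unitary invariance.
\end{remark}

\subsection{Examples of the Optimal Architectures}
We call $\cG$ \emph{optimal} if it satisfies Theorem \ref{thm:main}.

\begin{corollary}
Let $N\ge2$.
\begin{enumerate}
\item A grounded circuit is optimal if and only if its port graph is generically rigid in $\R^{r-1}$.
\item For $D=1$, the least complex optimal circuits are the graphs with $2N-1$ edges in which any $k\ge2$ vertices span at most $2k-3$ edges.
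\item For $D=2$ and $N\ge4$, a grounded circuit with planar port graph is optimal if and only if the port graph is maximal planar.
\item For $D\ge3$ and $N\ge5$, no circuit with planar port graph is optimal.
\end{enumerate}
\end{corollary}
\begin{proof}
A graph is generically rigid in $\R^{\rho}$ if and only if its cone is generically rigid in $\R^{\rho+1}$ \cite{whiteley}. This gives 1). The count in 2) characterizes minimal rigidity in the plane \cite{laman}. Maximal planar graphs are generically rigid in $\R^3$ \cite{gluck}, and other planar graphs have fewer than $3N-6$ edges. This gives 3). In 4), the circuit has at most $4N-6$ edges, whereas $c(r)\ge5N-10>4N-6$.
\end{proof}

For $D=1$, part 1) recovers the connectivity criterion of \cite{tree}. For $D=2$, every port graph in \cite{wu} has a vertex of degree three. Hence all triangulations of minimum degree at least four, such as the octahedron and the icosahedron, are new optimal architectures. Part 3) also identifies, for $D=2$, the best planar circuits sought in \cite{planar}.

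\subsection{Discussions on Theorem \ref{thm:main}}
Theorem \ref{thm:main} leaves open whether a non-rigid graph fails only on rare channels. The next result decides each graph on almost every channel.

\begin{theorem}\label{thm:single}
For the sum-rate and almost every $\xi$, all maximizers $(\Theta,W)$ with $\Theta\in\cS$ have the same value of $d=\rank(GW)$. Moreover, for every circuit graph $\cG$:
\begin{itemize}
\item if $\cG$ is $\min\{2d,N\}$-rigid, then some $\Theta\in\cS_\cG$ attains $\Pf$;
\item otherwise, $P_\cG<\Pf$.
\end{itemize}
The same alternative holds for the sum channel gain with $d=s$. Thus a graph that is not $r$-rigid loses channel gain almost surely.
\end{theorem}
\begin{proof}
See Appendix \ref{app:single}.
\end{proof}

Next, we allow general hardware. We also treat the blocked link $H_d=0$, where the common phase of $\Theta$ does not affect the metrics.

\begin{theorem}\label{thm:network}
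Consider networks with $P_\cA=\Pf$ for almost every channel.
\begin{enumerate}
\item For each of the metrics (a)--(e), the least number of tunable components is $C^\star$.
\item If $H_d=0$ and only $(H_r,G)$ varies, then for each of (a)--(c) the least number is $C^\star-1$.
\item In the setting of 2), the least number of edges of a circuit graph is $C^\star-1$ or $C^\star$. It is $C^\star-1$ if $N$ is odd and $3\le N\le2D$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:network}.
\end{proof}

Finally, $C^\star=2DN-\mathcal{O}(D^2)$ for large $N$. The coefficient $2D$ cannot be lowered even if a vanishing relative loss is tolerated.

\begin{theorem}\label{thm:large}
Fix $N_T$, $N_R$, and $0<\delta<2D$. Let the entries of $H_r$ and $G$ be independent $\mathcal{CN}(0,1)$ variables. There is $\eta=\eta(D,\delta)>0$ such that, for any sequence of circuit graphs $\cG_N$ with at most $(2D-\delta)N$ edges,
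\[
\Pr\big[\tau_D(H_r\Theta G)\le(1-\eta)N\ \text{ for all }\Theta\in\cS_{\cG_N}\big]\to1\qquad(N\to\infty).
\]
In contrast, $\max_{\Theta\in\cS}\tau_j(H_r\Theta G)/N\to1$ in probability for every $j\le D$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:large}.
\end{proof}

For the sum channel gain, this gives $P_{\cG_N}/\Pf\le1-\eta/D+o(1)$ with probability tending to one, for any direct link of norm $o(N)$.

\section{Proof of the Main Result}\label{sec:proof}
Section \ref{sec:frames} reduces the question to one that involves neither channels nor utilities. Section \ref{sec:deduce} then deduces Theorem \ref{thm:main}.

\subsection{A More General Result}\label{sec:frames}
A \emph{$\rho$-frame} is a matrix $X\in\C^{N\times\rho}$ with $X^HX=I$. The $\rho$-frames form a compact connected analytic manifold $\cX_\rho$ of dimension $2N\rho-\rho^2$. The unitary group acts transitively on it, and we use the invariant measure. We say that $\Theta\in\cS$ \emph{realizes} $X$ if $\Theta X=X^*$.

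Write $X=M+\ii\Gamma$ with $M$ and $\Gamma$ real. The imaginary part of $X^HX=I$ gives $M^T\Gamma=\Gamma^TM$. Expanding $(I-\ii B)X=(I+\ii B)X^*$ gives
\begin{equation}\label{eq:linear}
\Theta(B)\text{ realizes }X\iff BM=\Gamma .
\end{equation}
If $M$ has rank $\rho$, a change of bases reduces it to $\langle I_\rho\rangle$ and shows that
\begin{equation}\label{eq:image}
\{SM:S\text{ real symmetric}\}=\{\Gamma:M^T\Gamma=\Gamma^TM\}\quad\text{has dimension }c(\rho).
\end{equation}
By semicontinuity of rank, $b\mapsto B(b)M$ has rank at most $c(\rho)$ for every $M$.

By Takagi's factorization, each $\Theta\in\cS$ equals $Q^*Q^H$ for a unitary $Q$. It realizes exactly the frames $QO$ with $O$ real. Completing a frame to a unitary $Q$ shows that every frame is realized by some $\Theta\in\cS$. Since $\Theta\Theta^*=I$ on $\cS$, we also have
\begin{equation}\label{eq:recip}
\Theta A=V\ \Longrightarrow\ \Theta V^*=A^* .
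\end{equation}

\begin{lemma}\label{lem:frame}
Let $\Theta\in\cS$, let $A$ be a matrix with $N$ rows, and let $\rho=\rank[A,(\Theta A)^*]$. There is a $\rho$-frame $X$ such that, for $\Theta'\in\cS$, we have $\Theta'A=\Theta A$ if and only if $\Theta'$ realizes $X$.

Consequently, for every $\xi$ and $\Theta\in\cS$, there is an $r$-frame such that every $\Theta'\in\cS$ realizing it satisfies $H(\xi,\Theta')=H(\xi,\Theta)$.
\end{lemma}
\begin{proof}
Write $\Theta=Q^*Q^H$ and $A=Q(A_1+\ii A_2)$ with $A_1,A_2$ real. Then $(\Theta A)^*=Q(A_1-\ii A_2)$, so
\begin{equation}\label{eq:rho}
\rho=\rank[A_1,A_2].
\end{equation}
Let $O$ be a real orthonormal basis of $\col[A_1,A_2]$, and put $X=QO$. Then $\Theta$ realizes $X$, and $\col X=\col[A,(\Theta A)^*]$. By \eqref{eq:recip}, $\Theta'$ agrees with $\Theta$ on $A$ if and only if it agrees with $\Theta$ on this whole space.

For the second claim, take $A=G$ if $D=N_T$. Otherwise take $A=H_r^T$ and use $H_r\Theta=(\Theta H_r^T)^T$. In both cases $\rho\le r$, and we extend $O$ to $r$ real orthonormal columns.
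\end{proof}

Let $\cR_\rho(\cA)$ be the set of $\rho$-frames realized by members of $\cA$. It is semialgebraic whenever $\cA$ is.

\begin{proposition}\label{prop}
Let $1\le\rho\le N$.
\begin{enumerate}
\item For every network, $\cR_\rho(\cl\cA)=\cl\cR_\rho(\cA)$. This set has codimension at least $c(\rho)-\dim\cA$ in $\cX_\rho$.
\item If $\cG$ is $\rho$-rigid, then $\cR_\rho(\cS_\cG)$ has full measure and $\cR_\rho(\cl\cS_\cG)=\cX_\rho$.
\item If $\cG$ is not $\rho$-rigid, then $\cR_\rho(\cl\cS_\cG)$ has measure zero.
\end{enumerate}
\end{proposition}
\begin{proof}
1) The set $\cR_\rho(\cl\cA)$ is closed, by compactness. Conversely, let $\Theta_k\in\cA$ converge to a matrix that realizes $X$. Put $X_k=(X+(\Theta_kX)^*)/2$. Then $X_k\to X$ and $\Theta_kX_k=X_k^*$, so $X_k^HX_k$ is real. Hence $\Theta_k$ realizes the frame $X_k(X_k^HX_k)^{-1/2}$ for large $k$, and these frames tend to $X$. Finally, the frames realized by one matrix form a set of dimension $N\rho-\rho(\rho+1)/2=\dim\cX_\rho-c(\rho)$.

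2) Let $\cM$ be the set of $M$ of rank $\rho$ for which $b\mapsto B(b)M$ has rank $c(\rho)$. It is nonempty and has the form $\{q\ne0\}$ for a polynomial $q$. It is invariant under right multiplication by invertible real matrices, so it contains a real frame. The analytic function $q(\re X)$ is therefore not identically zero on $\cX_\rho$, and it vanishes only on a null set.

If $\re X\in\cM$, the image of $b\mapsto B(b)\re X$ is the whole space \eqref{eq:image}, which contains the imaginary part of $X$. So $X\in\cR_\rho(\cS_\cG)$ by \eqref{eq:linear}. The second assertion follows from 1).

3) The set $\mathcal{Y}$ of all matrices $M+\ii B(b)M$ has dimension at most $N\rho+c(\rho)-1$. Let $X\in\cR_\rho(\cS_\cG)$ and let $S$ be real positive definite. Then $XS\in\mathcal{Y}$ by \eqref{eq:linear}, and $XS$ determines $(X,S)$ by polar decomposition. Therefore
\[
\dim\cR_\rho(\cS_\cG)\le N\rho+c(\rho)-1-\rho(\rho+1)/2=\dim\cX_\rho-1 .
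\]
By 1), the same bound holds for $\cR_\rho(\cl\cS_\cG)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:deduce}
We use the following property of the metrics, proved in Appendix \ref{app:metric}.

\begin{lemma}\label{lem:metric}
The metrics (a)--(e) are continuous, and the following hold.
\begin{enumerate}
\item For each of them, $f(\langle I+T\rangle)<f(\langle2I\rangle)$ for every $D\times D$ contraction $T\ne I$.
\item For (a)--(c), there is an $s\times s$ diagonal matrix $\Lambda$ such that $f(\langle\Lambda T\Lambda\rangle)\le f(\langle\Lambda^2\rangle)$ for every $s\times s$ contraction $T$. Equality forces $T$ to be diagonal and unitary.
\end{enumerate}
\end{lemma}

Each of (ii) and (iii) implies (iv), so three implications remain.

\subsubsection{(i) implies (ii)}
By Proposition \ref{prop}, the frame given by Lemma \ref{lem:frame} is realized in $\cl\cS_\cG$. Hence $H(\xi,\cl\cS_\cG)=H(\xi,\cS)$ for every $\xi$.

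\subsubsection{(i) implies (iii)}
For a unitary $Q$, put
\[
\xi^Q=(H_d,H_rQ^T,QG),\qquad\Theta^Q=Q^*\Theta Q^H .
\]
Then $H(\xi^Q,\Theta^Q)=H(\xi,\Theta)$, so $\Pf(\xi^Q)=\Pf(\xi)$. Also, $\Theta$ realizes $X$ if and only if $\Theta^Q$ realizes $QX$. The map $\xi\mapsto\xi^Q$ preserves Lebesgue measure, so Fubini's theorem gives an \emph{averaging principle}: a Borel set of channels is null if, for every $\xi$, it contains $\xi^Q$ only for a Haar-null set of $Q$.

The channels at which $\cS_\cG$ attains $\Pf$ form a Borel set, since those at which it does so with $\|b\|\le k$ form a closed set. Fix $\xi$, a maximizer $\Theta\in\cS$, and the $r$-frame $X$ of Lemma \ref{lem:frame}. Every matrix that realizes $QX$ is optimal for $\xi^Q$. By Proposition \ref{prop}, such a matrix exists in $\cS_\cG$ for almost every $Q$. The averaging principle gives (iii).

\subsubsection{(iv) implies (i)}
We show that, for any network and any of the five metrics,
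\begin{equation}\label{eq:all}
P_\cA=\Pf\text{ almost everywhere}\ \Longrightarrow\ \cR_r(\cl\cA)=\cX_r .
\end{equation}
Then (i) follows from part 3) of Proposition \ref{prop}.

Whenever $d\le\rho\le2d$, there is $Z\in\C^{\rho\times d}$ with
\begin{equation}\label{eq:Z}
Z^HZ=I,\qquad\rank[Z,Z^*]=\rho .
\end{equation}
Indeed, take the columns $(e_{2j-1}+\ii e_{2j})/\sqrt2$ for $j\le\rho-d$, together with $e_j$ for $2(\rho-d)<j\le\rho$. Choose such a $Z$ with $(\rho,d)=(r,s)$.

Given $X\in\cX_r$, put $A=XZ$ and $V=X^*Z$. Both have orthonormal columns. By \eqref{eq:recip}, $\Theta A=V$ implies $\Theta X[Z,Z^*]=X^*[Z,Z^*]$. Hence
\begin{equation}\label{eq:test}
V^H\Theta A=I\iff\Theta A=V\iff\Theta\text{ realizes }X .
\end{equation}
Consider the channel
\[
G=\langle A\rangle,\qquad H_r=\langle V^H\rangle,\qquad H_d=\langle\diag(I_s,2I_{D-s})\rangle .
\]
Its effective channel is $\langle I+T\rangle$, where $T=\diag(V^H\Theta A,I_{D-s})$ is a contraction. By Lemma \ref{lem:metric} and \eqref{eq:test}, the maximizers in $\cS$ are exactly the matrices that realize $X$.

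By continuity, the hypothesis of \eqref{eq:all} gives $P_\cA=\Pf$ at every channel, including this one. So $\cl\cA$ contains a maximizer, and $X\in\cR_r(\cl\cA)$.

\subsubsection{The number of edges}
An $r$-rigid graph has at least $c(r)$ edges. It also contains an $r$-rigid subgraph with exactly $c(r)$ edges, given by a basis of columns of $b\mapsto B(b)M$ for some $M\in\cM$. The complete graph is $r$-rigid by \eqref{eq:image}. This completes the proof.

\begin{remark}[Mutual coupling]
The physics-consistent model of \cite[Proposition 1]{physics} replaces $B$ by $S(B+B_0)S$, where $S$ and $B_0$ are real symmetric and $S$ is invertible. Equation \eqref{eq:linear} becomes $B(SM)=S^{-1}\Gamma-B_0SM$. This invertible substitution preserves the symmetry of $M^T\Gamma$. Proposition \ref{prop}, and with it Theorems \ref{thm:main} and \ref{thm:single}, therefore holds for every fixed $S$ and $B_0$.
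\end{remark}

\section{Conclusion}\label{sec:end}
The BD-RIS architectures that match fully-connected RIS in multiuser MIMO are exactly the graphs that are generically rigid in $\R^{2L}$. Their least complexity is $L(2N-2L+1)$, which answers the question of \cite{wu}. Internal nodes, fixed components, and switches do not lower this number, and tolerating a vanishing loss does not lower its leading term.

One case is settled only to within a single admittance. With a blocked direct link, the network that saves one component uses switches and fixed components. We have not determined in general whether a circuit graph alone can make the same saving.

\appendices
\section{Proof of Lemma \ref{lem:metric}}\label{app:metric}
The metrics (a)--(d) are maxima of continuous functions over fixed compact sets, and are thus continuous. In (e), the least power is positive, and it is lower semicontinuous by compactness. Scaling a feasible $W$ by $t>1$ strictly raises every rate, so $tW$ is feasible for all nearby channels. This gives upper semicontinuity.

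The metrics (b) and (c) are at most the capacity with cooperating receivers, which is
\[
\kappa(H,p)=\max\Big\{\sum_j\log\big(1+p_j\tau_j(H)^2/\sigma^2\big):p_j\ge0,\ \sum_jp_j\le p\Big\}
\]
at $p=P_T$. Both equal this bound when $H$ is a padded diagonal matrix.

\emph{Part 1).} The singular values of $I+T$ are at most $2$. If all equal $2$, then $\|x+Tx\|=2\|x\|$ for every $x$, so $T=I$. This proves (a). Equal power is the unique optimal allocation for $2I$, so $\kappa(I+T,p)<\kappa(2I,p)$ for $T\ne I$ and every $p>0$. This proves (b) and (c). For (d), apply the inequality at the power used by an optimal precoder for $\langle I+T\rangle$. If that power is zero, the claim is immediate.

For (e), define $p_k$ by $N_k\log(1+4p_k/(N_k\sigma^2))=\gamma_k$. The total power $\sum_kp_k$ suffices for $\langle2I\rangle$. For $\langle I+T\rangle$, user $k$ needs at least $p_k$ even without interference. Since $T\ne I$, some row of $I+T$ has norm less than $2$. The user who owns this row has a singular value below $2$ and needs strictly more power.

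\emph{Part 2).} Choose $\Lambda=\diag(\lambda_j)$ with $\lambda_1>\dots>\lambda_s>0$, so close to $I$ that water-filling over $\Lambda^2$ uses all $s$ modes. Rows and columns of $T$ have norm at most one, so
\begin{equation}\label{eq:frob}
\|\Lambda T\Lambda\|_F^2=\sum_{i,j}\lambda_i^2\lambda_j^2|T_{ij}|^2\le\sum_{i,j}\tfrac12(\lambda_i^4+\lambda_j^4)|T_{ij}|^2\le\sum_j\lambda_j^4 .
\end{equation}
Equality holds only for diagonal unitary $T$. This proves (a).

For (b) and (c), assume $T\ne0$. Let $p_1\ge\dots\ge p_k>0$ be the nonzero water-filling powers for $\Lambda T\Lambda$. Put $x_j=\log\tau_j(\Lambda T\Lambda)$, $y_j=\log\lambda_j^2$, and $g_j(x)=\log(1+p_je^{2x}/\sigma^2)$. Horn's product inequality for singular values \cite[Theorem 3.3.4]{hj} gives $\sum_{j\le l}x_j\le\sum_{j\le l}y_j$ for all $l\le k$. The numbers $g_j'(x_j)$ are positive and nonincreasing in $j$. Convexity and summation by parts now give
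\[
\kappa(\Lambda T\Lambda,P_T)=\sum_{j\le k}g_j(x_j)\le\sum_{j\le k}g_j(y_j)\le\kappa(\Lambda^2,P_T).
\]
Equality in the last step forces $k=s$. Equality in the previous step forces $x_j=y_j$, by strict convexity. Together they give equality in \eqref{eq:frob}.

\section{Proof of Theorem \ref{thm:single}}\label{app:single}
For the sum-rate, replace $R$ by the smooth rational function $F=e^R$. This does not change the maximizers, and it makes $f$, $\Pf$, and all sets below semialgebraic. The function $\Pf$ is locally Lipschitz, being a maximum of smooth functions over a compact set. By Rademacher's theorem, the set $\Omega$ of channels with $H_d\ne0$ at which $\Pf$ is differentiable has full measure. It is invariant under $\xi\mapsto\xi^Q$.

\subsection{The Set of Maximizers}
Let $\xi\in\Omega$, let $(\Theta,W)$ be a maximizer, and put
\[
H=H(\xi,\Theta),\qquad\Xi=\nabla F(HW),\qquad\Delta=\Xi W^H,\qquad A=G\Delta^H .
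\]
The optimal rate is positive, since $H_d\ne0$ and $\cS=-\cS$. Scaling $W$ upward is equivalent to reducing the noise, so it increases $F$ with positive derivative. The Lagrange condition therefore reads $H^H\Xi=\mu W$ with $\mu>0$. Hence $\Delta^HH=\mu WW^H$, and
\begin{equation}\label{eq:col}
\col\Delta^H=\col W .
\end{equation}
For the sum channel gain, take $F=\|\cdot\|_F^2$ and let $W$ be the orthogonal projector onto $\col H^H$. Then $\Delta=2H$, and \eqref{eq:col} holds again. In both cases, $H'\mapsto F(H'W)$ is a smooth minorant of $f$ that touches it at $H$.

It follows that $\xi'\mapsto F(H(\xi',\Theta)W)$ touches $\Pf$ from below at $\xi$, so the two have the same gradient. The components of this gradient in $H_d$ and $H_r$ are $\Delta$ and $(\Theta A)^H$. All maximizers thus share $\Delta$, $\Theta A$, and $d=\rank A=\rank(GW)$.

Conversely, $\Theta'A=\Theta A$ implies $H(\xi,\Theta')W=HW$ by \eqref{eq:col}, so $\Theta'$ is optimal. By Lemma \ref{lem:frame}, the optimal scattering matrices are exactly those that realize one $\rho$-frame $X$, where
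\[
\rho=\rank[A,(\Theta A)^*]\le\min\{2d,N\}.
\]
For $\xi^Q$, the number $\rho$ is unchanged and the frame is $QX$. Proposition \ref{prop} and the averaging principle now give the stated alternative, with $\rho$ in place of $\min\{2d,N\}$. The case $\rho=0$ is trivial.

\subsection{The Value of $\rho$}
Fix $G$, $d$, and $\rho<\rho_0:=\min\{2d,N\}$. We show that the pairs $(H_d,H_r)$ with $\xi\in\Omega$ that produce these values form a null set. Let $\mathcal{T}$ be the set of tuples $(H,\Delta,\Theta,H_r)$ such that, with $A=G\Delta^H$:
\begin{enumerate}
\item $\Delta$ is a Fr\'echet subgradient of $f$ at $H$, and $\rank A=d$;
\item $\Theta\in\cS$ and $\rank[A,(\Theta A)^*]=\rho$;
\item $\re\tr(H_r\dot\Theta A)=0$ for every $\dot\Theta$ tangent to $\cS$ at $\Theta$.
\end{enumerate}

The pairs $(H,\Delta)$ in 1) have dimension at most $2N_RN_T$, a fact due to \cite{dl}. Indeed, stratify the domain so that $f$ is $C^1$ on each stratum. At a point of a $k$-dimensional stratum, the subgradients lie in an affine space of dimension $2N_RN_T-k$.

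Given $A$, the matrices in 2) have dimension at most $\dim\cS-1$. Since $\cS$ is connected and analytic, it suffices to find one $\Theta$ for which the rank is $\rho_0$. Take $Z\in\C^{\rho_0\times d}$ as in \eqref{eq:Z}, and a frame $X_0$ with $\col(X_0Z)=\col A$. Any $\Theta$ that realizes $X_0$ will do.

Given $A$ and $\Theta=Q^*Q^H$, the tangent vectors are $\ii Q^*SQ^H$ with $S$ real symmetric. By \eqref{eq:image} and \eqref{eq:rho}, the products $\dot\Theta A$ form a space of dimension $c(\rho)$. So 3) imposes $c(\rho)$ independent real linear conditions on $H_r$. Altogether,
\[
\dim\mathcal{T}\le2N_RN_T+(\dim\cS-1)+2N_RN-c(\rho).
\]

Map each tuple to $(H-H_r\Theta G,H_r)$. For a pair $(H_d,H_r)$ under consideration, every optimal $\Theta$ gives a tuple in its fiber. Here 1) comes from the smooth minorant, and 3) is stationarity in $\Theta$. The optimal matrices realize a fixed $\rho$-frame, so they form a copy of the symmetric unitary matrices of size $N-\rho$. This set has dimension $\dim\cS-c(\rho)$. The pairs in question therefore have dimension at most $2N_RN_T+2N_RN-1$, and they form a null set. By Fubini's theorem, $\rho=\min\{2d,N\}$ almost everywhere.

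\subsection{The Value of $d$ for the Sum Channel Gain}
Fix $H_r$ and a full-rank $G$. The function $\Pf-\|H_d\|_F^2$ is a maximum of affine functions of $H_d$, so it is convex. The gradients of $\Pf$ therefore satisfy $\|\Delta-\Delta'\|_F\ge2\|H_d-H_d'\|_F$. Thus $H_d$ is a Lipschitz function of $\Delta$ on the set of gradients that occur. The set of $\Delta$ with $\rank(G\Delta^H)<s$ is null, and so is its Lipschitz image. Hence $d=s$ almost everywhere.

\section{Proof of Theorem \ref{thm:network}}\label{app:network}
Part 1) follows from \eqref{eq:all}, part 1) of Proposition \ref{prop}, and Theorem \ref{thm:main}.

\subsection{The Lower Bound in Part 2)}
Choose $Z\in\C^{r\times s}$ that satisfies \eqref{eq:Z} and for which $Z^TZ$ has no zero off-diagonal entry. This is possible because each requirement can be met separately, and each excludes only the zeros of an analytic function on the connected manifold $\{Z^HZ=I\}$.

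Given $X\in\cX_r$, put $A=XZ$ and $V=X^*Z$. Take $G=\langle A\Lambda\rangle$ and $H_r=\langle\Lambda V^H\rangle$, with $\Lambda$ from Lemma \ref{lem:metric}. The effective channel is $\langle\Lambda T\Lambda\rangle$, where $T=V^H\Theta A$, and $T=I$ is achievable by \eqref{eq:test}.

For any maximizer, $T$ is therefore diagonal and unitary, so $\Theta A=VT$. The matrix $A^T\Theta A=Z^TZT$ is symmetric, which forces $T=e^{-2\ii\phi}I$ for some $\phi$. By \eqref{eq:test}, $e^{2\ii\phi}\Theta$ realizes $X$. Equivalently, $\Theta$ realizes $e^{\ii\phi}X$.

If $P_\cA=\Pf$ for almost every blocked channel, then by continuity this holds for all of them. Hence $\cX_r=\bigcup_\phi e^{\ii\phi}\cR_r(\cl\cA)$, and $\cR_r(\cl\cA)$ has codimension at most one. Proposition \ref{prop} gives $\dim\cA\ge C^\star-1$.

\subsection{The Construction in Part 2)}
Let $\cG$ be minimally $r$-rigid, and let $X_0$ be a real frame in its set $\cM$. For frames with $\re X\in\cM$, equation \eqref{eq:linear} has a unique solution $b(X)$, which is continuous in $X$. We have $b(e^{\ii\phi}X_0)=b^0\tan\phi$, where $B(b^0)X_0=X_0$. Choose an edge $e$ with $b^0_e\ne0$.

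For $X$ in some neighborhood $\mathcal{U}$ of $X_0$, the function $b_e(e^{\ii\phi}X)$ is continuous on $|\phi|\le\pi/4$ and has opposite signs at the endpoints. It vanishes at some $\phi$, so the graph $\cG-e$ realizes $e^{\ii\phi}X$.

By compactness, finitely many unitary translates $Q_j\mathcal{U}$ cover $\cX_r$. Let
\[
\cA=\bigcup_j\{\Theta^{Q_j}:\Theta\in\cS_{\cG-e}\}.
\]
This is the circuit $\cG-e$ behind a switch-selected fixed $2N$-port with the symmetric unitary scattering matrix $\left[\begin{smallmatrix}0&Q_j^*\\Q_j^H&0\end{smallmatrix}\right]$. It has $C^\star-1$ tunable components, and it realizes every $r$-frame up to a phase. By Lemma \ref{lem:frame}, it produces every blocked effective channel up to a phase. Hence $P_\cA=\Pf$.

\subsection{Part 3)}
The two bounds follow from part 2) and Theorem \ref{thm:main}(ii). Let $N$ be odd with $3\le N\le2D$, so that $C^\star=N(N+1)/2$. Let $\cG$ be the complete graph without the edge $\{1,2\}$.

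A dense subset of $\cS$ consists of the matrices $\Theta=O\diag(e^{-2\ii\theta_j})O^T$ in which $O$ is real orthogonal with no zero entry and the $\theta_j$ are distinct modulo $\pi$. The susceptance matrix of $e^{-2\ii\phi}\Theta$ has
\[
B_{12}=\sum_{j=1}^NO_{1j}O_{2j}\tan(\theta_j+\phi).
\]
This function of $\phi$ has an odd number of simple poles per period. Two consecutive poles therefore have residues of the same sign, and $B_{12}$ vanishes between them. So the phase multiples of $\cS_\cG$ are dense in $\cS$, and $P_\cG=\Pf$.

\section{Proof of Theorem \ref{thm:large}}\label{app:large}
Transposing if necessary, assume $N_T=D$. By the law of large numbers, the Gram matrix of $[G,H_r^T]/\sqrt N$ tends to $I$ in probability. In particular, $\tau_1(H_r\Theta G)\le(1+o(1))N$ uniformly in $\Theta$.

\subsection{The Fully-Connected RIS}
Let $V_0$ consist of the first $D$ columns of $H_r^H$. Then $[G,V_0^*]/\sqrt N$ is within $o(1)$ of a matrix $[A,V^*]$ with orthonormal columns. Any $\Theta$ that realizes the frame $[A+V^*,\ii(A-V^*)]/\sqrt2$ satisfies $\Theta A=V$. Hence $V_0^H\Theta G=N(I+o(1))$, which proves the second assertion.

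\subsection{Sparse Circuits}
We count sign patterns, a method that goes back to Warren \cite{warren}. We use the following bound \cite[Theorem 1.1]{bpr}. On a real algebraic set of dimension $C$ in $\R^k$ defined by polynomials of degree at most two, any $t$ polynomials of degree at most two take at most
\begin{equation}\label{eq:bpr}
2\cdot3^{k-1}\sum_{j=0}^C\binom tj4^j
\end{equation}
sign patterns.

Put $n=2DN$, and let $C\le n-\delta N$ be the number of edges. Fix an integer $m>1300^{2D/\delta}$, and set $\eta=m^{-2}$. With probability tending to one, $\tau_1(G)^2$ and $\tau_1(H_r)^2$ are at most $(1+\eta)N$. Suppose that this holds and that $\tau_D(H_r\Theta G)>(1-\eta)N$ for some $\Theta\in\cS_{\cG_N}$.

The polar factor $U\in\C^{N_R\times D}$ of $H_r\Theta G$ satisfies $\re\tr(U^HH_r\Theta G)>D(1-\eta)N$. Hence $\|H_r^HU-\Theta G\|_F^2\le2n\eta$. Fix a finite $(\sqrt\eta/2)$-net of $\{U^HU=I\}$ in the Frobenius norm, independent of $N$. Some point $U'$ of the net then satisfies
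\begin{equation}\label{eq:near}
\|Y-\Theta G\|_F\le2\sqrt n/m,\qquad Y=H_r^HU' .
\end{equation}
It suffices to show that, for each fixed $U'$ and $G$, the probability that \eqref{eq:near} holds for some $\Theta\in\cS_{\cG_N}$ tends to zero uniformly in $G$.

The $n$ real coordinates of $Y$ are independent $\mathcal{N}(0,1/2)$ variables. Their distribution function $\Psi$ is $1$-Lipschitz. Applying it to each coordinate makes $\Psi(Y)$ uniform on $[0,1]^n$.

The pairs $(b,V)$ with $V=\Theta(B(b))G$ form an algebraic set of dimension $C$ in $\R^{C+n}$. It is defined by the quadratic equations $(I+\ii B(b))V=(I-\ii B(b))G$. Compare each real coordinate of $V$ with the thresholds $\Psi^{-1}(l/m)$, $0<l<m$. This uses at most $nm$ linear polynomials. By \eqref{eq:bpr}, the number of sign patterns is at most
\[
9^n\sum_{j\le C}\binom{nm}j4^j\le9^n(4m)^C(1+1/m)^{nm}\le(36e)^nm^C .
\]
Each pattern confines $\Psi(V)$ to a cube of side $1/m$. Under \eqref{eq:near}, $\Psi(Y)$ lies within $3\sqrt n/m$ of the center of one of these cubes. A ball of that radius has volume at most $(3\sqrt{2\pi e}/m)^n$. Since $108e\sqrt{2\pi e}<1300$, the probability is at most
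\[
1300^nm^{C-n}\le\big(1300^{2D}m^{-\delta}\big)^N\to0 .
\]

\end{document}
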